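# Maximum modulus sets and pluriharmonic measures on the ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** By theorems of Sibony and Henkin, a nonconstant holomorphic function on the unit ball of $\mathbb C^n$, $n\ge2$, cannot attain its maximum modulus on a boundary set of positive measure if it is Hölder continuous of order greater than $1/2$. Answering a question recorded by Tomaszewski, we show that $1/2$ can be replaced by a number $\beta_n<1/n$. We also prove that every nonzero pluriharmonic measure on the sphere has Hausdorff dimension at least $2n-1-\beta_n$. Thus the classical bound $2n-2$, whose sharpness was an open problem, is not sharp. Both results come from a version, for the ball, of Dyakonov's reverse Schwarz–Pick inequality. Examples show that $\beta_n$ cannot be taken below $6/13$ when $n=2$, nor below $c/(n\log^2n)$ in general.

## 1. Introduction and results

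This paper deals with holomorphic maps from the unit ball into the unit disk. We ask how fast the modulus of such a map can tend to $1$ along a set of radii of positive measure. In one variable, the only restriction is Schwarz's lemma, and the extreme rate is attained wherever an angular derivative exists. In several variables, the approach turns out to be much slower. This fact settles two problems, which we now describe.

Throughout, $n\ge2$. We write $B$ for the unit ball of $\mathbb C^n$, $S$ for its boundary, $\sigma$ for the normalized surface measure on $S$, and $\mathbb D$, $\mathbb T$ for the unit disk and circle. For $0<\alpha\le1$, let $A^\alpha$ be the space of holomorphic functions on $B$ that satisfy a Hölder condition of order $\alpha$ on $\overline B$. If $f$ is continuous on $\overline B$ and $\|f\|_\infty=1$, its *maximum modulus set* is
$$E(f):=\{\zeta\in S:\ |f(\zeta)|=1\}.$$

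Aleksandrov constructed nonconstant functions in the ball algebra with $\sigma(E(f))$ arbitrarily close to $1$; see [A, R2]. On the other hand, Sibony proved that $\sigma(E(f))=0$ for nonconstant $f\in A^1$, and Henkin extended this to all $\alpha>1/2$; see [R1, Section 11.4]. Tomaszewski [T] then showed that $\sigma(E(f))>0$ is possible for some small $\alpha>0$. He recorded as open the problem of *whether Henkin's threshold $1/2$ can be lowered*.

The second problem concerns measures. The invariant Poisson integral of a complex measure $\mu$ on $S$ is
$$P[\mu](z):=\int_SP(z,\zeta)\,d\mu(\zeta),\qquad P(z,\zeta):=\left(\frac{1-|z|^2}{|1-\langle z,\zeta\rangle|^2}\right)^n,$$
and $\mu$ is called *pluriharmonic* if $P[\mu]$ is a pluriharmonic function. Put
$$\dim\mu:=\inf\{\dim E:\ E\subset S\text{ is Borel},\ |\mu|(E)>0\},$$
where $\dim E$ is the Euclidean Hausdorff dimension. Every nonzero pluriharmonic measure satisfies $\dim\mu\ge2n-2$. This is due to Forelli [Fo] for positive measures and to Aleksandrov [A] in general. Ayoush and Wojciechowski [AW] extended the bound to a wider class of measures, and showed that a positive pluriharmonic measure vanishes on sets of finite $(2n-2)$-dimensional measure. Doubtsov [Do, Section 4.1] states as open the problem of *whether $2n-2$ is sharp* for pluriharmonic measures. The analogous bound on the torus is sharp; see [Do, Section 4.2].

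Our starting point is an idea of Dyakonov [D1, D2]. If $\theta$ is a nonconstant inner function on $\mathbb D$ whose derivative is in the Nevanlinna class, then
$$\frac{1-|\theta(z)|^2}{1-|z|^2}\le\exp\int_{\mathbb T}\log|\theta'|\,d\omega_z,\tag{1.1}$$
where $\omega_z$ is harmonic measure. That is, the quotient on the left is dominated by the geometric mean of its own boundary values. In [D2], this reverse Schwarz–Pick inequality is extended to functions that are unimodular on a part of the circle, and is then played against the usual one. The two together force asymptotic equality in the Schwarz–Pick lemma, which a rigidity theorem rules out.

On the ball, the quotient dominated by its geometric means is $(1-|f|^2)/(1-|z|^2)^{1/n}$. Moreover, equality in the Schwarz–Pick lemma cannot hold on an open set when $n\ge2$, and this lets us lower the exponent further.

**Theorem 1.1.** *For each $n\ge2$ there is a number $\beta_n<1/n$ such that every holomorphic function $f:B\to\mathbb D$ satisfies*
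$$\limsup_{r\to1^-}\frac{\log(1-|f(r\zeta)|)}{\log(1-r)}\le\beta_n\qquad\text{for }\sigma\text{-almost all }\zeta\in S.$$

For $f\in A^\alpha$ and $\zeta\in E(f)$ we have $1-|f(r\zeta)|=O((1-r)^\alpha)$. The first problem therefore has an affirmative answer in every dimension.

**Corollary 1.2.** *If $f\in A^\alpha$ is nonconstant, $\|f\|_\infty=1$ and $\alpha>\beta_n$, then $\sigma(E(f))=0$. In particular, this holds for $\alpha=1/n$.*

The theorem also limits the Sobolev smoothness of inner functions.

**Corollary 1.3.** *If $f=\sum_kf_k$ is the homogeneous expansion of a nonconstant inner function on $B$, then $\sum_kk^s\|f_k\|^2_{L^2(\sigma)}=\infty$ for every $s>\beta_n$.*

Indeed, convergence for some $s\in(\beta_n,1]$ would give
$$\int_S(1-|f(r\zeta)|^2)\,d\sigma=\sum_k(1-r^{2k})\|f_k\|^2_{L^2(\sigma)}=O((1-r)^s).$$
Then $\sum_j2^{jt}\big(1-|f((1-2^{-j})\zeta)|\big)$ would converge almost everywhere for each $t<s$, contrary to Theorem 1.1.

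The same constant answers the second problem in the negative.

**Theorem 1.4.** *Every nonzero complex pluriharmonic measure $\mu$ on $S$ satisfies*
$$\dim\mu\ge2n-1-\beta_n>2n-1-\frac1n.$$

To see how much room is left, we prove a result in the opposite direction.

**Theorem 1.5.** *Let $0<\alpha<\beta<1/2$.*

(a) *Suppose that, for some $p>0$, a holomorphic function $F:B\to\mathbb D$ satisfies*
$$\int_S(1-|F(r\zeta)|)^p\,d\sigma(\zeta)=O\big((1-r)^{p\beta}\big).\tag{1.2}$$
*Then there are nonconstant $f\in A^\alpha$ with $\|f\|_\infty=1$ and $\sigma(E(f))$ arbitrarily close to $1$.*

(b) *If there is a nonconstant $f\in A^\alpha$ with $\|f\|_\infty=1$ and $\sigma(E(f))>0$, then some positive pluriharmonic measure has dimension at most $2n-1-\alpha$.*

Let $\alpha_n$ be the supremum of those $\alpha$ for which a function as in (b) exists. Let $D_n$ be the infimum of the dimensions of nonzero pluriharmonic measures. Combining the theorems with two examples of (1.2), we obtain the following.

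**Corollary 1.6.** *There is an absolute constant $c>0$ such that*
$$\frac c{n\log^2n}\le\alpha_n\le2n-1-D_n<\frac1n,\qquad n\ge2.$$
*For $n=2$ we have*
$$\frac6{13}\le\alpha_2<\frac12\qquad\text{and}\qquad\frac52<D_2\le\frac{33}{13}.$$

We do not determine $\alpha_n$ or $D_n$ exactly. The gap $1/n-\beta_n$ comes from a compactness argument and is not explicit. Also, we make no claim about the wider class of measures treated in [AW].

Several ingredients have antecedents besides [D1, D2]. In place of Julia's lemma we use the curvature equation, as Ivrii [I] did in his work on derivatives of inner functions. Our rigidity step is a local counterpart of a fact proved by Koziarz and Mok [KM], by means of Chern classes, for maps equivariant under a lattice. Conditioning a random walk and comparing it with a geodesic ray is a standard device; see, e.g., [K]. The proof of Theorem 1.5(a) proceeds by successive corrections, as do the constructions of Aleksandrov and Tomaszewski.

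Sections 2, 3 and 4 prove Theorems 1.1, 1.4 and 1.5, in that order. The two examples occupy Section 5.

## 2. Proof of Theorem 1.1

We use the following standard facts; see [R1, Chapters 2–5 and 8]. Put
$$d(z,w):=|1-\langle z,w\rangle|,\qquad\rho(z):=1-|z|^2.$$
On $\overline B$, the function $\sqrt d$ satisfies the triangle inequality, and $|z-w|^2\le2d(z,w)$. The involutive automorphism $\varphi_a$ of $B$ that interchanges $0$ and $a$ satisfies
$$d(\varphi_a(z),\varphi_a(w))=\frac{\rho(a)\,d(z,w)}{d(z,a)\,d(w,a)}.\tag{2.1}$$
The hyperbolic distance is
$$\operatorname{dist}(z,w):=\log\frac{1+|\varphi_z(w)|}{1-|\varphi_z(w)|}\le\log\frac4{\rho(\varphi_z(w))}=\log\frac{4\,d(z,w)^2}{\rho(z)\rho(w)},\tag{2.2}$$
and the word "Lipschitz", for functions on $B$, will refer to this distance.

The functions $\log\rho$, $\log(1-|f|^2)$ and $\log u$ are $1$-Lipschitz whenever $f:B\to\mathbb D$ is holomorphic and $u$ is positive and pluriharmonic. By Harnack's inequality, $\log P[\nu]$ is $n$-Lipschitz for every nonzero measure $\nu\ge0$.

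Consider the averaging operator
$$Mv(z):=\int_Sv(\varphi_z(\xi/2))\,d\sigma(\xi).$$
It commutes with automorphisms, and it fixes pluriharmonic functions and Poisson integrals. By (2.1),
$$M\log\frac1\rho=\log\frac1\rho+L,\qquad L:=\log\frac43.$$

Everything rests on the following two estimates. *There is a number $\beta_n<1/n$ such that*
$$M\log\frac1{1-|f|^2}\le\log\frac1{1-|f|^2}+\beta_nL\tag{2.3}$$
*for every holomorphic $f:B\to\mathbb D$, and*
$$M[u\log u](0)\le\beta_nL\tag{2.4}$$
*for every positive pluriharmonic $u$ with $u(0)=1$.*

Inequality (2.3) is our substitute for (1.1), since it says that $q:=(1-|f|^2)/\rho^{\beta_n}$ satisfies $q\le\exp M\log q$. Inequality (2.4) will be needed in Section 3. We postpone their proofs and first explain how they yield information along radii.

Let $\nu$ be a probability measure on $S$ and put $U:=P[\nu]$. Choose a random point $\zeta$ with law $\nu$. Given $\zeta$, run the Markov chain $Z_0=0,Z_1,Z_2,\dots$ with transition operator
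$$v\mapsto M[v\,P(\cdot,\zeta)]/P(\cdot,\zeta).$$
If $\mathbb P_0$ denotes the law of the chain with transition operator $M$, then $(\zeta,Z_0,\dots,Z_k)$ has law $P(z_k,\zeta)\,d\nu(\zeta)\,d\mathbb P_0$. Let $\mathcal F_k$ be generated by $Z_0,\dots,Z_k$ alone. It follows that
$$\mathbb E[v(Z_{k+1})\mid\mathcal F_k]=\frac{M[vU]}U(Z_k),\qquad\mathbb E[\theta(\zeta)\mid\mathcal F_k]=\frac{P[\theta\nu]}U(Z_k)\tag{2.5}$$
for continuous $v$ and bounded Borel $\theta$.

We claim the following. *Almost surely, $Z_k\to\zeta$. Moreover, if $v$ is a Lipschitz function on $B$ and*
$$\limsup_{k\to\infty}\left(\frac{M[vU]}U-v\right)(Z_k)\le bL\quad\text{almost surely},\tag{2.6}$$
*then*
$$\limsup_{r\to1^-}\frac{v(r\zeta)}{\log\frac1{1-r}}\le b\quad\text{for }\nu\text{-almost all }\zeta.\tag{2.7}$$

The law $\mathbb P_0$ is unitarily invariant, and $U$ has mean $1$ on each sphere centered at $0$. Hence the sequence $(|Z_k|)$ has the same law as it does under $\mathbb P_0$. Under $\mathbb P_0$, the process $\log(1/\rho(Z_k))-kL$ is a martingale with bounded increments, and is therefore $o(k)$. Thus, almost surely,
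$$\rho(Z_k)=e^{-kL+o(k)}.$$
By (2.1), $d(Z_k,Z_{k+1})^2=\frac43\rho(Z_k)\rho(Z_{k+1})$. The triangle inequality now shows that $Z_k$ tends to a point $Z_\infty\in S$, with
$$d(Z_k,Z_\infty)\le e^{-kL+o(k)}.$$
On the event $Z_\infty\ne\zeta$ we have $P(Z_k,\zeta)\to0$. Since $\mathbb E[1/P(Z_k,\zeta)]=1$, Fatou's lemma shows that this event is null.

Put $r_k:=1-e^{-kL}$. Then $d(Z_k,r_k\zeta)\le d(Z_k,\zeta)+e^{-kL}$, so (2.2) gives
$$\operatorname{dist}(Z_k,r_k\zeta)=o(k).$$
Next, by (2.5), the process
$$v(Z_k)-\sum_{j<k}\left(\frac{M[vU]}U-v\right)(Z_j)$$
is a martingale with bounded increments. Hence (2.6) implies $v(Z_k)\le bkL+o(k)$. The same bound then holds for $v(r_k\zeta)$, and so for $v(r\zeta)$ with $r_k\le r\le r_{k+1}$. This proves the claim.

Now take $\nu=\sigma$, so that $U=1$, and let $v=-\log(1-|f|^2)$. By (2.3), condition (2.6) holds with $b=\beta_n$, and (2.7) is the assertion of Theorem 1.1.

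We return to (2.3) and (2.4). Composing $f$ on the left with an automorphism of $\mathbb D$ changes $\log(1-|f|^2)$ by a pluriharmonic function. It therefore suffices to prove (2.3) at the origin, for $f$ in the compact family
$$\mathcal S:=\{f:B\to\mathbb D\text{ holomorphic},\ f(0)=0\}.$$
The functions $u$ in (2.4) are those of the form $u_f:=\operatorname{Re}\frac{1+f}{1-f}$ with $f\in\mathcal S$.

Introduce the invariant Laplacian and the squared hyperbolic derivative,
$$\widetilde\Delta:=\rho\sum_{j,k}(\delta_{jk}-z_j\bar z_k)\,\partial_j\bar\partial_k,\qquad h_f:=\frac{\rho\,(|\nabla f|^2-|\mathcal Rf|^2)}{(1-|f|^2)^2},$$
where $\nabla f=(\partial_1f,\dots,\partial_nf)$ and $\mathcal Rf=\sum z_j\partial_jf$. The Schwarz–Pick lemma says that $h_f\le1$. Direct computation gives
$$\widetilde\Delta\log\frac1\rho=n,\qquad\widetilde\Delta\log\frac1{1-|f|^2}=h_f,\qquad\widetilde\Delta(u_f\log u_f)=u_fh_f.\tag{2.8}$$

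By Green's formula, $Mv(0)-v(0)=\int\widetilde\Delta v\,d\kappa$ for smooth $v$, where $\kappa$ is a rotation invariant measure with positive density on $\{|z|<1/2\}$. Taking $v=\log(1/\rho)$, we find that $\kappa$ has mass $L/n$. Hence also $\int u_f\,d\kappa=L/n$. The two quantities to be estimated are
$$\int h_f\,d\kappa\qquad\text{and}\qquad\int u_fh_f\,d\kappa.$$
Both are continuous on $\mathcal S$, and we define $\beta_nL$ to be the larger of their maxima. Clearly $\beta_n\le1/n$, with equality only if $h_f=1$ near the origin for some $f\in\mathcal S$.

Suppose such an $f$ exists. Then $|\nabla f(0)|=1$, and after a rotation $\nabla f(0)=(1,0,\dots,0)$. Polarizing the identity $h_f=1$ gives
$$\big(1-f(z)\overline{f(w)}\big)^2=(1-\langle z,w\rangle)\big(\langle\nabla f(z),\nabla f(w)\rangle-\mathcal Rf(z)\overline{\mathcal Rf(w)}\big)\tag{2.9}$$
for all $z,w\in B$. For $w=0$ this reads $\partial_1f\equiv1$. Thus $f(z)=z_1+g(z')$, where $z'=(z_2,\dots,z_n)$.

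Fix $z'$ with $0<|z'|<1$, which is possible because $n\ge2$. Put $w=z$ in (2.9) and let $|z_1|^2\to1-|z'|^2$. Since $\nabla f$ does not depend on $z_1$, the right-hand side tends to $0$. Therefore
$$|z_1+g(z')|=1\quad\text{whenever}\quad|z_1|^2=1-|z'|^2.$$
But $\mathbb T$ contains no circle of radius strictly between $0$ and $1$. Hence $\beta_n<1/n$, and the theorem is proved. ∎

## 3. Proof of Theorem 1.4

We may assume that $\nu:=|\mu|$ is a probability measure. Write $\mu=\theta\nu$ with $|\theta|=1$, and put $w:=P[\mu]$ and $U:=P[\nu]$. Although $U$ need not be pluriharmonic, it is asymptotically so along the chain $(Z_k)$ of Section 2, as we now show.

Since $\zeta=\lim Z_k$, the martingale convergence theorem and (2.5) give
$$w(Z_k)/U(Z_k)\to\theta(\zeta)\quad\text{almost surely}.$$
Fix a path on which this holds, put $\lambda:=\overline{\theta(\zeta)}$, and define
$$U_k:=\frac{U\circ\varphi_{Z_k}}{U(Z_k)},\qquad u_k:=\frac{\operatorname{Re}(\lambda w)\circ\varphi_{Z_k}}{U(Z_k)}.$$
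The function $U-\operatorname{Re}(\lambda w)$ is the Poisson integral of a nonnegative measure, and $(U_k-u_k)(0)\to0$. By Harnack's inequality, $U_k-u_k\to0$ locally uniformly.

The functions $\log U_k$ are $n$-Lipschitz and vanish at $0$, while the $u_k$ are pluriharmonic. So each subsequence of $(U_k)$ has a further subsequence that converges locally uniformly to a positive pluriharmonic function with value $1$ at $0$. With $v:=\log U$, we deduce from (2.4) that
$$\limsup_{k\to\infty}\left(\frac{M[vU]}U-v\right)(Z_k)=\limsup_{k\to\infty}M[U_k\log U_k](0)\le\beta_nL.$$
Thus (2.6) holds. For any fixed $\gamma\in(\beta_n,1)$, it follows from (2.7) that
$$|w(r\zeta)|\le U(r\zeta)=O\big((1-r)^{-\gamma}\big)\tag{3.1}$$
for $|\mu|$-almost all $\zeta$.

Let $E$ be a Borel set with $|\mu|(E)>0$. Passing to a subset, we may assume that (3.1) holds at every point of $E$. We estimate $\dim E$ by slicing, as is done for Riesz products in [Do].

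The circles $T=\mathbb T\xi$, $\xi\in S$, are parametrized by $\mathbb{CP}^{n-1}$; let $dT$ be the invariant probability measure there. By [AD, Proposition 2.1 and Theorem 2.6], for almost every $T$ the restriction of $w$ to the disk bounded by $T$ is the classical Poisson integral of a measure $\mu_T$ on $T$, and
$$|\mu|=\int|\mu_T|\,dT.$$
In particular, $|\mu_T|(E)>0$ for a set of circles of positive measure.

Fix such a circle. By the relative Fatou theorem, the ratio of the classical Poisson integrals of $\mu_T$ and $|\mu_T|$ has a unimodular radial limit $|\mu_T|$-almost everywhere. By (3.1), the Poisson integral of $|\mu_T|$ at $r\zeta$ is then $O((1-r)^{-\gamma})$ for $|\mu_T|$-almost all $\zeta\in E$. For these $\zeta$, the arc of length $t$ centered at $\zeta$ has $|\mu_T|$-measure $O(t^{1-\gamma})$. The mass distribution principle gives $\mathcal H^{1-\gamma}(E\cap T)>0$.

Finally, Eilenberg's inequality [Fe, 2.10.25], applied to the projection $S\to\mathbb{CP}^{n-1}$, states that
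$$\int^*\mathcal H^{1-\gamma}(E\cap T)\,dT\le C\,\mathcal H^{2n-1-\gamma}(E).$$
Hence $\dim E\ge2n-1-\gamma$, and we let $\gamma\downarrow\beta_n$. ∎

## 4. Proof of Theorem 1.5

We start with (a). We may assume that $F(0)=0$. Fix exponents
$$\alpha<\gamma<\delta<\beta.$$
In this section, the constants implicit in $\lesssim$ and $\asymp$ depend only on $n$, $F$, $p$ and these exponents.

Put $Q(\zeta,t):=\{\eta\in S:d(\zeta,\eta)<t\}$, and recall that $\sigma(Q(\zeta,t))\asymp t^n$ for $t\le2$. For $0<s\le1/2$, let $\Lambda^s$ be the space of functions on $S$ with
$$\|h\|_s:=\sup|h|+\sup_{\zeta\ne\eta}\frac{|h(\zeta)-h(\eta)|}{d(\zeta,\eta)^s}<\infty.$$
Since $d(\zeta,\eta)\le|\zeta-\eta|$, a ball algebra function with boundary values in $\Lambda^\alpha$ belongs to $A^\alpha$.

We shall make one building block out of $F$, move it to all scales by automorphisms, and cut it off. The cut-off destroys holomorphy, but the resulting error is smooth enough to be removed by iteration.

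*The cut-off error.* Let $\mathcal C$ denote the Cauchy integral on $S$. Suppose that $e\in\Lambda^{1/2}$, and that $W$ is holomorphic near $\overline B$ and vanishes at $0$ to order at least $N\ge1$. We claim that $\mathcal C[eW]$ is in the ball algebra and that $T_eW:=eW-\mathcal C[eW]$ satisfies
$$\|T_eW\|_\delta\lesssim N^{\delta-\beta}\,\|e\|_{1/2}\,\sup_S|W|.\tag{4.1}$$

Normalize the last two factors to be $1$. By Cauchy's formula,
$$e(\zeta)W(r\zeta)-\mathcal C[eW](r\zeta)=\int_S\frac{e(\zeta)-e(\eta)}{(1-r\langle\zeta,\eta\rangle)^n}\,W(\eta)\,d\sigma(\eta).$$
The kernel is $O(d(\zeta,\eta)^{1/2-n})$, which is integrable, so the integral converges uniformly in $\zeta$ as $r\to1$. This gives the first assertion, together with the formula
$$T_eW(\zeta)=\int_Sk(\zeta,\eta)W(\eta)\,d\sigma(\eta),\qquad k(\zeta,\eta):=\frac{e(\zeta)-e(\eta)}{(1-\langle\zeta,\eta\rangle)^n}.$$

For points of $S$, with $t:=d(\zeta,\zeta')$, we have
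$$|\langle\zeta-\zeta',\eta\rangle|\le t+|\zeta-\zeta'||\zeta-\eta|\le t+2\sqrt{t\,d(\zeta,\eta)}.\tag{4.2}$$
Hence $|k(\zeta,\eta)-k(\zeta',\eta)|\lesssim t^{1/2}d(\zeta,\eta)^{-n}$ when $d(\zeta,\eta)\ge4t$. For the remaining $\eta$ we use $|k|\le d^{1/2-n}$, and we get
$$\int_S|k(\zeta,\eta)-k(\zeta',\eta)|\,d\sigma(\eta)\lesssim t^{1/2}\log(4/t)\lesssim t^\beta.\tag{4.3}$$
The same argument in the other variable gives
$$\int_S|k(\zeta,\eta)-k(\zeta,\lambda\eta)|\,d\sigma(\eta)\lesssim|1-\lambda|^\beta,\qquad\lambda\in\mathbb T.$$
The average of $W(\bar\lambda\eta)$ over $\lambda$ against the Fejér kernel of degree $N-1$ is zero, while that of $|1-\lambda|^\beta$ is $O(N^{-\beta})$. Therefore $|T_eW|\lesssim N^{-\beta}$. Together with (4.3), this yields
$$|T_eW(\zeta)-T_eW(\zeta')|\lesssim\min(t,1/N)^\beta\le N^{\delta-\beta}t^\delta,$$
and (4.1) follows.

*The building block.* We claim that there is a constant $A$ with the following property. For each small $\varepsilon>0$ there is a function $W$, holomorphic near $\overline B$, such that $W(0)=0$ and, on $S$,
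$$1+\operatorname{Re}W=b+v,\qquad b\ge0,\qquad\sigma\{b>0\}\lesssim\varepsilon,\qquad\|v\|_\delta\lesssim\varepsilon,\tag{4.4}$$
$$\|W\|_\delta\lesssim\varepsilon^{-A},\qquad\|T_eW\|_\delta\lesssim\varepsilon\|e\|_{1/2}\quad\text{for all }e\in\Lambda^{1/2}.\tag{4.5}$$

Let $\psi$ be the Herglotz integral of a standard smooth nonnegative bump on $\mathbb T$ that has mean $1$ and is supported in $\{|\lambda-1|\le\varepsilon\}$. Thus $\psi(0)=1$, $\operatorname{Re}\psi>0$ and $|\psi|+|\psi'|\lesssim\varepsilon^{-2}$ on $\mathbb D$. With $y=1-r$ to be chosen below, put
$$N:=\lceil\varepsilon^{-3/(\beta-\delta)}\rceil,\qquad W(z):=\psi\big(F(rz)^N\big)-1,$$
$$v:=\min(1+\operatorname{Re}W,\ \varepsilon y^\delta),\qquad b:=1+\operatorname{Re}W-v.$$
The second estimate in (4.5) follows from (4.1).

If $d(\zeta,\eta)\le y$, then $\operatorname{dist}(r\zeta,r\eta)\lesssim(d(\zeta,\eta)/y)^{1/2}$ by (2.1). The same bound then holds for $|\log v(\zeta)-\log v(\eta)|$, because $\operatorname{Re}\psi(F^N)$ is positive and pluriharmonic. As $0<v\le\varepsilon y^\delta$, we obtain $\|v\|_\delta\lesssim\varepsilon$. Similarly, the Schwarz–Pick lemma gives $\|W\|_\delta\lesssim\varepsilon^{-2}y^{-\delta}$.

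Write $\lambda=F(r\zeta)^N$, and suppose that
$$|\lambda-1|>2\varepsilon\qquad\text{and}\qquad1-|\lambda|\le\varepsilon^4y^\delta.$$
Then $\operatorname{Re}\psi(\lambda/|\lambda|)=0$, so $\operatorname{Re}\psi(\lambda)\lesssim\varepsilon^2y^\delta$, and $b(\zeta)=0$ if $\varepsilon$ is small.

The first condition fails on a set of measure at most $9\varepsilon$. Indeed, the positive function $\operatorname{Re}\frac\varepsilon{1+\varepsilon-\lambda}$ has mean $\varepsilon/(1+\varepsilon)$ on $S$ and is at least $1/9$ on that set. Since $1-|\lambda|\le N(1-|F(r\zeta)|)$, hypothesis (1.2) shows that the second condition fails on a set of measure $\lesssim(N\varepsilon^{-4}y^{\beta-\delta})^p$. Taking $y$ to be a sufficiently high fixed power of $\varepsilon$, we get (4.4) and (4.5).

*Moving the block.* Let $\zeta_0\in S$ and $0<t\le1/2$. By an *atom* at $(\zeta_0,t)$ we mean a function $e$ on $S$ that vanishes off $Q:=Q(\zeta_0,4t)$ and satisfies
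$$0\le e\le1,\qquad|e(\zeta)-e(\eta)|\le(d(\zeta,\eta)/t)^{1/2}.$$
Put
$$a:=(1-t)\zeta_0,\qquad q(z):=\left(\frac t{1-\langle z,a\rangle}\right)^{n+1}.$$
We say that a function $h$ on $S$ has *size* at most $s$ if
$$|h(\zeta)|\le s|q(\zeta)|\quad\text{and}\quad|h(\zeta)-h(\eta)|\le s|q(\zeta)|\,(d(\zeta,\eta)/t)^\delta\quad\text{whenever }d(\zeta,\eta)\le t.$$

We have $d(\zeta,a)\asymp t+d(\zeta,\zeta_0)$, so $|q|\asymp1$ on $Q$. By (4.2),
$$|q(\zeta)-q(\eta)|\lesssim|q(\zeta)|\,(d(\zeta,\eta)/t)^{1/2}\qquad\text{when }d(\zeta,\eta)\le t.$$
Also, (2.1) shows that $d(\varphi_a(\zeta),\varphi_a(\eta))$ is always $\lesssim d(\zeta,\eta)/t$, and is $\gtrsim\min(1,d(\zeta,\eta)/t)$ if $\zeta\in Q$. Consequently, for any atom $e$, the function $\tilde e:=(e/q)\circ\varphi_a$ satisfies $\|\tilde e\|_{1/2}\lesssim1$.

Define the ball algebra function $H:=q\cdot(\mathcal C[\tilde eW]\circ\varphi_a)$. On $S$,
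$$H=e\cdot(W\circ\varphi_a)-q\cdot\big((T_{\tilde e}W)\circ\varphi_a\big).$$
Hence
$$e+\operatorname{Re}H=e\cdot(b\circ\varphi_a)+R,\tag{4.6}$$
where
$$R:=e\cdot(v\circ\varphi_a)-\operatorname{Re}\big[q\cdot\big((T_{\tilde e}W)\circ\varphi_a\big)\big].$$
By (4.4), (4.5) and the estimates just listed, $R$ has size $\lesssim\varepsilon$ and $H$ has size $\lesssim\varepsilon^{-A}$.

The first term on the right of (4.6) is nonnegative. It vanishes off the *exceptional set* $Q\cap\{b\circ\varphi_a>0\}$, which does not depend on $e$. This set has measure $\lesssim\varepsilon t^n$, because the Jacobian of $\varphi_a$ on $S$ is $P(a,\cdot)$, and $P(a,\cdot)\asymp t^{-n}$ on $Q$.

*Summing over scales.* For $j\ge1$, put $t_j:=2^{-j}$ and choose a maximal set $\{\zeta_{j,i}\}_i\subset S$ with mutual $d$-distances at least $t_j$. It has $O(t_j^{-n})$ points, and the associated functions $q_{j,i}$ satisfy $\sum_i|q_{j,i}|\lesssim1$. Dividing the functions $\big(2-\sqrt{d(\cdot,\zeta_{j,i})/t_j}\big)_+$ by their sum, we get a partition of unity $\{\chi_{j,i}\}_i$ made of bounded multiples of atoms.

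At scale $t_j$ we use the block with $\varepsilon=\varepsilon_j:=\varepsilon_0/j^2$, where $\varepsilon_0$ is small. The union $X$ of all the exceptional sets then has $\sigma(X)\lesssim\varepsilon_0$.

Let $h$ be real with $\|h\|_\gamma\le1$. Put $h_0:=-1$ and
$$h_j(\zeta):=\inf_{\eta\in S}\big\{h(\eta)+t_j^\gamma\,(d(\zeta,\eta)/t_j)^{1/2}\big\},\qquad j\ge1.$$
These functions increase with $j$, and for $j\ge1$ they satisfy
$$h-t_j^\gamma\le h_j\le h,\qquad|h_j(\zeta)-h_j(\eta)|\le t_j^\gamma\,(d(\zeta,\eta)/t_j)^{1/2}.$$
Therefore
$$h+1=\sum_{j,i}(h_j-h_{j-1})\chi_{j,i}=C\sum_{j,i}t_j^\gamma e_{j,i},$$
where $C\lesssim1$ and $e_{j,i}$ is an atom at $(\zeta_{j,i},t_j)$. Apply (4.6) to each atom, and put
$$H^*:=1+C\sum_{j,i}t_j^\gamma H_{j,i},\qquad R^*:=C\sum_{j,i}t_j^\gamma R_{j,i}.$$
Then $h+\operatorname{Re}H^*-R^*$ is nonnegative and vanishes off $X$.

For $0<s<\delta$ and $x>0$ we have
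$$\sum_jt_j^s\min(1,x/t_j)^\delta\lesssim x^s.$$
With $s=\gamma$, the size estimates give $\|R^*\|_\gamma\lesssim\varepsilon_0$. With $s=\alpha$, they give $\|H^*\|_\alpha\le C(\varepsilon_0)$, since $t_j^{\gamma-\alpha}\varepsilon_j^{-A}$ is bounded in $j$.

Choose $\varepsilon_0$ so small that $\|R^*\|_\gamma\le1/2$. Repeat the procedure with $R^*$ in place of $h$, and so on. The set $X$ stays the same, and the corrections decrease geometrically in $\Lambda^\alpha$. We conclude that *for every real $h\in\Lambda^\gamma$ there is a $g\in A^\alpha$ such that $h+\operatorname{Re}g\ge0$ on $S$, with equality off $X$.*

Now take $W$, $b$, $v$ as in (4.4) with $\varepsilon=\varepsilon_0$, and apply this to $h=v$. The function $G:=1+W+g\in A^\alpha$ satisfies
$$\operatorname{Re}G=b+(v+\operatorname{Re}g)\ge b\ge0\quad\text{on }S,$$
and $\operatorname{Re}G=0$ off a set of measure $\lesssim\varepsilon_0$. Moreover $b\not\equiv0$, because $b+v$ has mean $1$ and $v\le\varepsilon_0$. Thus $f:=e^{-G}$ has the properties required in (a).

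To prove (b), we may assume that $f(0)=0$. For $\lambda\in\mathbb T$, let $\mu_\lambda$ be the Clark measure of $f$ (see [AD]), that is, the pluriharmonic probability measure with
$$P[\mu_\lambda]=\frac{1-|f|^2}{|\lambda-f|^2}.$$
Off the closed set $E_\lambda:=\{\zeta\in S:f(\zeta)=\lambda\}$, the right-hand side is continuous up to $S$, and its boundary values are the density of $\mu_\lambda$. Writing $m$ for normalized arc length, we get from Fubini's theorem that
$$\int_{\mathbb T}\mu_\lambda(S\setminus E_\lambda)\,dm(\lambda)=1-\sigma(E(f))<1.$$
So $\mu_\lambda(E_\lambda)>0$ for a set of $\lambda$ of positive measure.

Cover $S$ by $O(2^{j(2n-1)})$ sets of Euclidean diameter at most $2^{-j}$, and let $N_j(\lambda)$ count those that meet $E_\lambda$. Their images under $f$ have diameter $O(2^{-j\alpha})$, whence
$$\int_{\mathbb T}N_j\,dm=O\big(2^{j(2n-1-\alpha)}\big).$$
By Fatou's lemma, $\mathcal H^{2n-1-\alpha}(E_\lambda)<\infty$ for almost all $\lambda$. This proves (b). ∎

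## 5. Two examples

To obtain Corollary 1.6, it remains to exhibit functions satisfying (1.2). The first is automorphic, and the second comes from a random construction.

**Example 1.** *If $n=2$, there is a function $F$ that satisfies* (1.2) *for each $\beta<6/13$, with $p$ depending on $\beta$.*

The map we use comes from one of the known fibrations of ball quotients that go back to Livné; see [De]. Let $Y$ be the projective plane blown up at four points in general position. Denote by $E_1,\dots,E_4$ the exceptional curves, by $L_{ij}$ the strict transforms of the six lines through pairs of the points, and by $H$ the class of a line.

We apply the theorem of Deligne and Mostow [DM] to the weights $(4,4,4,4,2)/9$, for which the numbers $(1-\mu_i-\mu_j)^{-1}$ are the integers $9$ and $3$. It provides *a discrete cocompact group $\Gamma\subset\operatorname{Aut}B$ with $B/\Gamma=Y$, such that the quotient map is branched to order $9$ along each $L_{ij}$, to order $3$ along each $E_i$, and nowhere else.*

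The conics through the four points define a holomorphic map $Y\to\mathbb{CP}^1$. Its fibers have class $\Phi=2H-\sum E_i$, and its three singular fibers are of the form $L_{ij}+L_{kl}$. Let $\Pi:B\to\mathbb{CP}^1$ be the composite map. Let $J:\mathbb D\to\mathbb{CP}^1$ be the quotient map of the $(9,9,9)$ triangle group, branched over the three singular values.

The pull-back under $\Pi$ of each singular value is $9$ times a divisor, so $\Pi$ lifts locally through $J$. Any two local lifts differ by an element of the triangle group. Since $B$ is simply connected, there is a holomorphic $F:B\to\mathbb D$ with $J\circ F=\Pi$, and $h_F$ is $\Gamma$-invariant.

We compute the mean of $h_F$ on the compact surface $Y_0=B/\Gamma_0$, where $\Gamma_0\subset\Gamma$ is torsion-free and of finite index. The forms
$$\omega:=\frac i{2\pi}\partial\bar\partial\log\frac1\rho,\qquad\omega_F:=\frac i{2\pi}\partial\bar\partial\log\frac1{1-|F|^2}$$
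satisfy $h_F\,\omega^2=2\,\omega_F\wedge\omega$. The form $3\omega$ represents the canonical class of $Y_0$. By the ramification formula, this class is the pull-back of
$$D:=K_Y+\frac89\sum L_{ij}+\frac23\sum E_i=\frac73H-\sum E_i.$$
Here we used $K_Y=-3H+\sum E_i$ and $\sum L_{ij}=6H-3\sum E_i$.

The form $\frac i{2\pi}\partial\bar\partial\log\frac1{1-|\lambda|^2}$ on $\mathbb D$ descends to a measure on $\mathbb{CP}^1$ with continuous local potentials. By the Gauss–Bonnet theorem, its mass is $\frac12(1-\frac39)=\frac13$. Hence $3\omega_F$ represents the pull-back of $\Phi$. Since $\Phi\cdot D=2/3$ and $D^2=13/9$, the mean of $h_F$ is
$$\frac{2\,\Phi\cdot D}{D^2}=\frac{12}{13}.$$

We can therefore solve $\widetilde\Delta\chi=h_F-\frac{12}{13}$ with $\chi$ real and smooth on $Y_0$. By (2.8), the Lipschitz function
$$V:=\log(1-|F|^2)-\frac6{13}\log\rho+\chi$$
satisfies $\widetilde\Delta V=0$ on $B$. It follows that $\widetilde\Delta e^{pV}\le2Cp^2e^{pV}$, with $C$ independent of $p$.

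Let $I(z)$ be the mean of $e^{pV}$ over the sphere of radius $|z|$. Then $\widetilde\Delta\log I\le\widetilde\Delta I/I\le2Cp^2$. So the radial function $\log I+Cp^2\log\rho$ is $\widetilde\Delta$-superharmonic, and is at most its value at $0$. As $\chi$ is bounded, this gives
$$\int_S(1-|F(r\zeta)|^2)^p\,d\sigma(\zeta)=O\big((1-r)^{p(6/13-Cp)}\big).$$
Taking $p$ small proves the assertion.

**Example 2.** *For every $n\ge2$, there is a function $F$ that satisfies* (1.2) *with $p=1/2$ and $\beta=c/(n\log^2n)$.*

Here $c$ and $C$ stand for positive absolute constants. We need a weighted substitute for the Ryll–Wojtaszczyk polynomials [RW], with good dependence on $n$. It will come from the following fact, which is in the spirit of the Gaussian approach to vector balancing [G].

*Let $\{a_i\}$ be a countable family in a finite-dimensional Euclidean space, with $|a_i|\le1$ and $\sum_i(x\cdot a_i)^2\le\Lambda|x|^2$ for all $x$, where $\Lambda\ge2$. Then there is a symmetric random vector $X$ such that*
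$$\sup_i|X\cdot a_i|\le C\sqrt{\log\Lambda}\qquad\text{and}\qquad\mathbb E(X\cdot y)^2\ge\tfrac12|y|^2\ \text{ for all }y.\tag{5.1}$$

We prove this by the Cramér–Rao argument. Put $t:=\sqrt{2\log(200\Lambda)}$ and
$$\chi(s):=\big(1-(|s|-t)_+^3\big)_+^3,\qquad\psi:=-\log\chi.$$
The function $\chi$ is even, log-concave and $C^2$. It equals $1$ for $|s|\le t$ and $0$ for $|s|\ge t+1$, and $0\le\chi\psi''\le45$ in between. Let $X$ have density $\phi$ proportional to
$$e^{-|x|^2/2}\prod_i\chi(x\cdot a_i).$$
The first part of (5.1) is clear. The product is locally finite, with at most $\Lambda|x|^2/t^2$ nontrivial factors at $x$. Thus $\phi$ is $C^2$, and it decays rapidly together with its first two derivatives, which vanish wherever $\phi$ does.

Omit the $i$th factor, renormalize, and let $\pi_i$ be the probability that $|x\cdot a_i|>t$ under the resulting law. By Prékopa's theorem, the marginal of this law in the direction of $a_i$ has an even log-concave density with respect to the standard Gaussian measure on the line. Its tails are therefore at most Gaussian, so $\pi_i\le2e^{-t^2/2}$. Hence
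$$\mathbb E\,\psi''(X\cdot a_i)\le\frac{45\pi_i}{1-\pi_i}\le\frac1\Lambda.$$
The identity $\int\partial_y^2\phi=0$ now gives
$$\mathbb E(\partial_y\log\phi)^2=|y|^2+\sum_i(y\cdot a_i)^2\,\mathbb E\,\psi''(X\cdot a_i)\le2|y|^2.$$
Integration by parts gives $|y|^2=-\mathbb E[(X\cdot y)\,\partial_y\log\phi]$, and the Cauchy–Schwarz inequality completes the proof of (5.1).

Put $m:=2n$. Our next claim is the following. *If $u$ is a positive pluriharmonic function on $B$ and $0<r<1$, then there is a symmetric random holomorphic function $G$ with*
$$|G|\le u\rho^{-m}\ \text{ on }B,\qquad\mathbb E(\operatorname{Re}G)^2\ge\frac c{n\log n}\,u^2\rho^{-2m}\ \text{ on }rS.\tag{5.2}$$

Let $\tau$ be the invariant measure on $B$, equal to $\rho^{-n-1}$ times normalized volume. For $s>n$,
$$I(s):=\int_B\rho^s\,d\tau=\frac{n!\,\Gamma(s-n)}{\Gamma(s)}.$$
In particular,
$$I(m-1)\le1,\qquad I(2m-2)\ge16^{-n},\qquad I(2m+2)\ge(2/3)^4I(2m-2).$$
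Put $b_n:=\frac14I(2m-2)^{-1/2}$. For $x\in L^2(\tau)$, define
$$G_x(z):=b_n\int_B\frac{\rho(w)^m\,u(w)\,x(w)}{(1-\langle z,w\rangle)^{2m}}\,d\tau(w),\qquad\ell_z(x):=\frac{G_x(z)\,\rho(z)^m}{u(z)}.$$
The kernel of the functional $\ell_z$ has modulus $b_n\rho(\varphi_z(w))^mu(w)/u(z)$. By (2.2), this lies between $\frac14b_n\rho(\varphi_z(w))^{m+1}$ and $4b_n\rho(\varphi_z(w))^{m-1}$. The invariance of $\tau$ and the Cauchy–Schwarz inequality then give
$$c\le\|\ell_z\|\le1,\qquad|\ell_z(x)|^2\le16^n\int_B\rho(\varphi_w(z))^{m-1}|x(w)|^2\,d\tau(w).$$

Let $\{z_i\}$ be a maximal set that is $1/(12m)$-separated in the invariant metric $|\varphi_z(w)|$. For each $w$, the balls of radius $1/(24m)$ about the points $\varphi_w(z_i)$ are disjoint. Each has $\tau$-measure at least $(24m)^{-2n}$, and on each of them $\rho$ is at least half its value at the center. So $\sum_i\rho(\varphi_w(z_i))^{m-1}\le2^m(24m)^{2n}$, and
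$$\sum_i|\ell_{z_i}(x)|^2\le(Cn)^{2n}\|x\|^2.\tag{5.3}$$

We also have
$$\Theta:=\sup_{z\in B}|\ell_z(x)|\le6\sup_i|\ell_{z_i}(x)|.\tag{5.4}$$
To see this, fix $z$ and consider the holomorphic function
$$\Psi(w):=\frac{G_x(\varphi_z(w))\,\rho(z)^m}{u(z)\,(1-\langle w,z\rangle)^{2m}}.$$
For $|w|\le1/m$,
$$|\Psi(w)|=|\ell_{\varphi_z(w)}(x)|\,\frac{u(\varphi_z(w))}{u(z)}\,\rho(w)^{-m}\le3\,|\ell_{\varphi_z(w)}(x)|\le3\Theta.$$
Schwarz's lemma gives $|\Psi(w)-\Psi(0)|\le6\Theta m|w|$. Choose $w$ with $|w|\le1/(12m)$ and $\varphi_z(w)=z_i$ for some $i$. Then $|\ell_z(x)|\le3|\ell_{z_i}(x)|+\Theta/2$. Since $\Theta\le\|x\|<\infty$, (5.4) follows.

The functionals $\ell_z$ with $|z|=r$ form a compact set. So there is a finite-dimensional complex subspace of $L^2(\tau)$ on which each of them keeps at least half its norm. Regard this subspace as a real Euclidean space, and apply (5.1) to the real and imaginary parts of the $\ell_{z_i}$. By (5.3) and (5.4),
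$$\sup_{z\in B}|\ell_z(X)|\le C\sqrt{n\log n},\qquad\mathbb E(\operatorname{Re}\ell_z(X))^2\ge c\quad\text{for }|z|=r.$$
Thus $G:=G_X/(C\sqrt{n\log n})$ satisfies (5.2).

We can now construct $F$. Put $K:=4n$, $R_k:=(1+K^{-k})^{1/2}$ and $g_0:=1$. Suppose that $g_k$ is holomorphic on $R_kB$, with $u_k:=\operatorname{Re}g_k>0$ there. Rescaling (5.2), we find a symmetric random holomorphic function $G_k$ on $R_kB$ with
$$|G_k(z)|\le\frac{u_k(z)}4\left(\frac{R_k^2-1}{R_k^2-|z|^2}\right)^m,\qquad\mathbb E(\operatorname{Re}G_k)^2\ge s\,u_k^2\ \text{ on }S,\tag{5.5}$$
where $s=c/(n\log n)$. Since $(1-1/K)^{-m}\le2$, we have $|G_k|\le u_k/2$ on $R_{k+1}B$. So $g_{k+1}:=g_k+G_k$ has positive real part on that ball.

The inequality $\frac12(\sqrt{1+x}+\sqrt{1-x})\le1-x^2/8$ shows that $\mathbb E\sqrt{u_{k+1}}\le(1-s/8)\sqrt{u_k}$ on $S$. Choosing a suitable realization of $G_k$ at each step, we arrange that
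$$\int_S\sqrt{u_k}\,d\sigma\le(1-s/8)^k\le K^{-k\beta/2},\qquad\beta:=\frac s{4\log K}.\tag{5.6}$$

If $\rho(z)\ge K^{-k}$ and $l\ge k$, then (5.5) gives $|G_l(z)|\le\frac14K^{(k-l)m}u_l(z)$. Hence the $g_l$ converge locally uniformly on $B$ to a function $g$, and
$$u_k/2\le\operatorname{Re}g\le2u_k\qquad\text{wherever }\rho\ge K^{-k}.$$
Put $F:=e^{-g}$. If $K^{-k}\le1-r^2\le K^{1-k}$, then Harnack's inequality on $R_kB$ yields
$$1-|F(r\zeta)|\le2u_k(r\zeta)\le C_n\,u_k(\zeta),\qquad\zeta\in S,$$
with $C_n$ depending only on $n$. By (5.6), $F$ satisfies (1.2) with $p=1/2$ and $\beta\ge c/(n\log^2n)$, as claimed.
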